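# Covariants in the exterior algebra of an arbitrary symmetric pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolce described the module of covariants $B=(\bigwedge\mathfrak p^*\otimes\mathfrak g)^{\mathfrak k}$ for the symmetric pairs $\mathfrak g=\mathfrak k\oplus\mathfrak p$ whose invariant ring $A=(\bigwedge\mathfrak p^*)^{\mathfrak k}$ is an exterior algebra on $\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k$ generators. We remove this hypothesis. For every irreducible symmetric pair we extend his freeness theorem, determine $B$ as a graded $A$-module, and give one closed formula for its Poincaré polynomial. No computer calculation is used.

## 1. Introduction

### Notation

Let $\mathfrak g$ be a complex semisimple Lie algebra, and let $\sigma\ne1$ be an involution with no proper nonzero stable ideal. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for its eigenspaces. Let $K$ be the connected subgroup of the adjoint group with Lie algebra $\mathfrak k$, and let $\langle\,,\rangle$ be minus the Killing form. Put $\Lambda=\bigwedge\mathfrak p^*$ and
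$$A=\Lambda^K,\qquad B_{\mathfrak k}=(\Lambda\otimes\mathfrak k)^K,\qquad B_{\mathfrak p}=(\Lambda\otimes\mathfrak p)^K,\qquad B=B_{\mathfrak k}\oplus B_{\mathfrak p}.$$
We use the usual sign rule for graded modules. We write $P_M(u)$ for the Poincaré series of $M$, and $M\langle j\rangle$ for $M$ with degrees raised by $j$.

Let $\mathfrak t\subset\mathfrak k$ be a Cartan subalgebra. Its centralizer is a Cartan subalgebra $\mathfrak h=\mathfrak t\oplus\mathfrak a$ of $\mathfrak g$, with $\mathfrak a\subset\mathfrak p$. Put $\ell=\dim\mathfrak t$ and $r=\dim\mathfrak a$.

Let $\Sigma_{\mathfrak k}$ and $\Sigma_{\mathfrak p}$ be the sets of nonzero $\mathfrak t$-weights of $\mathfrak k$ and $\mathfrak p$. These weights have multiplicity one in $\mathfrak k$ and in $\mathfrak p$. Their union $\Sigma$ is an irreducible root system, and it is reduced except for $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$. Its Weyl group $W$ contains the Weyl group $W_K$ of $\mathfrak k$. Put
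$$c=[W:W_K],\qquad m=\#\{\ker\beta:\beta\in\Sigma_{\mathfrak p}\}.$$

Let $S=\mathbb C[\mathfrak t]$ and $R=\mathbb C[\mathfrak k]^K=S^{W_K}=\mathbb C[\phi_1,\dots,\phi_\ell]$, with $\phi_i$ homogeneous of degree $k_i$. By [Sp, §6], the ring $\mathbb C[\mathfrak g]^{\mathfrak g}$ has free homogeneous generators of two kinds:

* $\sigma$-even generators $f_1,\dots,f_\ell$, of degrees $d_1\le\dots\le d_\ell$, which restrict to basic invariants of $W$;
* $\sigma$-odd generators $g_1,\dots,g_r$, of degrees $e_1\le\dots\le e_r$.

Thus $h=d_\ell$ is the Coxeter number of $W$. Let $I=(f_1,\dots,f_\ell)$ and $I'=(f_1,\dots,f_{\ell-1})$, as ideals of $S^W$.

Let $\theta\in\Lambda^1\otimes\mathfrak p$ be the identity map, and put $\omega=\frac12[\theta,\theta]\in\Lambda^2\otimes\mathfrak k$. Let $\mathcal P=\mathbb C[\mathfrak k]\otimes\Lambda$, with polynomial variable $y\in\mathfrak k$. Gradients and Hessians are taken in $y$ unless otherwise stated. Let $\varepsilon:\mathcal P\to\Lambda$ be the substitution $y=\omega$, and define
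$$X_j=(dg_j)_y(\theta)\in\mathcal P^K,\qquad x_j=\varepsilon(X_j)\in A^{2e_j-1}.$$
Cartan's theorem [Ca] states that
$$A=C\otimes\textstyle\bigwedge(x_1,\dots,x_r),\qquad C=R/IR. \tag{1}$$
Finally put $E=\bigwedge(x_1,\dots,x_{r-1})$, with $E=\mathbb C$ if $r\le1$.

### Previous results

In the *group case* $\mathfrak g=\mathfrak k\oplus\mathfrak k$, Bazlov [Ba] computed $P_B$. De Concini, Papi and Procesi [DPP] proved freeness over $E$. De Concini and Papi [DP] identified the module with a module of Weyl group covariants; see also Reiner and Shepler [RS].

Dolce's main theorem [D1] states that **if $c=1$, then $B$ is free over $E$ of rank $4r$.** Besides the group case, this covers $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$, $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$, $(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1})$ and $(\mathfrak e_6,\mathfrak f_4)$. The last case uses a computer.

For $c>1$, I know only of partial results. For $(\mathfrak{sl}_{2n},\mathfrak{so}_{2n})$, Dolce [D2] proved that $B_{\mathfrak k}$ is free over $C\otimes E$, and found by computer that the analogue for $B_{\mathfrak p}$ fails. Onishchik [On] studied $B_{\mathfrak p}$ for Hermitian pairs, mainly in low degrees.

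### New results

Let $Z=\sum_iA\cdot\nabla f_i(\omega)\subset B_{\mathfrak k}$ and $Q=B_{\mathfrak k}/Z$.

**Theorem 1.** *The following hold for every irreducible symmetric pair.*

**(a)** *$B_{\mathfrak k}$ and $B_{\mathfrak p}$ each have dimension $2^{r+1}cm/h$ and are free over $E$. So for $r\ge1$, $B$ is free over $\bigwedge(x_1,\dots,x_{r-1})$ of rank $8cm/h$.*

**(b)** *More strongly, both have projective dimension one over $\widehat A=(R/I'R)\otimes E$. The module $B$ is free over $C\otimes E=\widehat A/(f_\ell)$ if and only if $c=1$.*

**(c)** *The $A$-module $B_{\mathfrak k}$ is generated by the values at $y=\omega$ of*
$$\nabla\phi_i,\qquad \nabla X_j,\qquad(\operatorname{Hess}X_1)\nabla\phi_i, \tag{2}$$
*where the last two families are absent if $r=0$. As graded $A$-modules,*
$$Z\cong\operatorname{Hom}_A(Q,A),\qquad B_{\mathfrak p}\cong Q\langle1\rangle\oplus Z\langle-1\rangle .$$

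**(d)** *Put*
$$q(u)=\frac1{1-u^{2h}}\left(\frac{1+u^{2e_1-5}}{1+u^{2e_r-1}}\sum_{i=1}^\ell u^{2k_i-2}-\sum_{i=1}^\ell u^{2d_i-2}\right),$$
*where the inner fraction is replaced by $1$ if $r=0$. Then $P_Q=P_A\,q$, and*
$$P_{B_{\mathfrak k}}=P_A\cdot\big(q(u)+q(u^{-1})\big),\qquad P_{B_{\mathfrak p}}=P_A\cdot\big(uq(u)+u^{-1}q(u^{-1})\big).$$

Here $P_A=\prod_i\frac{1-u^{2d_i}}{1-u^{2k_i}}\prod_j(1+u^{2e_j-1})$ by (1). When $c=1$ we have $m=rh/2$, and (a) is Dolce's theorem. In the group case, (d) is Bazlov's formula.

The next theorem identifies $B_{\mathfrak k}$ and $Q$, and hence by (c) all of $B$. The one family it excludes is described explicitly in [D1]. Give $\mathfrak t^*\subset S$ degree $2$ and $\mathfrak a^*$ degree $1$, and put
$$\widetilde A=(S\otimes\textstyle\bigwedge\mathfrak a^*)^{W_K},\qquad N=(S\otimes\bigwedge\mathfrak a^*\otimes\mathfrak t)^{W_K},\qquad L=\bigoplus_i\widetilde A\,\nabla f_i\subset N.$$
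Let $\delta_0$ be the product of the positive roots in $\Sigma\setminus\Sigma_{\mathfrak p}$.

**Theorem 2.** *Suppose $\Sigma$ is reduced. Then $A\cong\widetilde A/I\widetilde A$, and as graded $A$-modules*
$$B_{\mathfrak k}\cong\big(S/(IS:\delta_0)\otimes\textstyle\bigwedge\mathfrak a^*\otimes\mathfrak t\big)^{W_K},\qquad Q\cong N/(L+I'N).$$

**Corollary 3.** *Suppose $\operatorname{rk}\mathfrak k=\operatorname{rk}\mathfrak g$. Up to shifts of grading, there are an exact sequence and an isomorphism*
$$0\to\operatorname{Der}A\to B_{\mathfrak k}\to\Omega_A\to0,\qquad B_{\mathfrak p}\cong\Omega_A\oplus\operatorname{Der}A,$$
*where $\Omega_A$ is the module of Kähler differentials.*

For example, $(\mathfrak e_8,\mathfrak{so}_{16})$ has $c=135$, $m=64$ and $h=30$. So $\mathfrak k$ and $\mathfrak p$ each occur $576$ times in $\bigwedge\mathbb C^{128}$. For $(\mathfrak e_6,\mathfrak{sp}_8)$, the module $B$ is free of rank $40$ over $\bigwedge(x_1)$, and
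$$P_Q=(1+u^9)(u^6+u^7+u^{11}+u^{14}+2u^{15}+u^{19}+2u^{23}+u^{31}).$$

As in [DPP], we combine a dimension count with the $A$-valued pairing on $B$. We compute the rank of this pairing from a matrix factorization of $f_\ell$ modulo $I'$. This uses Saito's nondegeneracy argument (see [Du, Cor. 2.2]). Briggs [Br] used such factorizations to resolve the Kähler differentials of coinvariant algebras.

## 2. The differential

The Chevalley–Eilenberg complex $C^*(\mathfrak g,\mathfrak k;\mathfrak g)$ is $B$, with differential $db=[\theta,b]$. It is acyclic, because the Casimir element acts on $\mathfrak g$ by a nonzero scalar [BW, Ch. II].

The map $d$ is $A$-linear and interchanges $B_{\mathfrak k}$ and $B_{\mathfrak p}$. For the pairing $B\times B\to A$ it satisfies $\langle db,b'\rangle=\pm\langle b,db'\rangle$. The top-degree component of this pairing is nondegenerate on $B_{\mathfrak k}$ and on $B_{\mathfrak p}$, since $K$ is reductive and acts trivially on $\Lambda^{\rm top}$. For the same reason $A$ is a Frobenius algebra.

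Let $Z'=\ker(d|_{B_{\mathfrak k}})=dB_{\mathfrak p}$. Then $Z'$ is its own orthogonal complement in $B_{\mathfrak k}$, and $\langle Z',Z'\rangle=0$. Together with acyclicity, this gives
$$\dim B_{\mathfrak k}=\dim B_{\mathfrak p}=2\dim Z',\qquad Z'\cong\operatorname{Hom}_A(B_{\mathfrak k}/Z',A). \tag{3}$$

**Lemma 4.** *We have $Z\subset Z'$ and $f_i(\omega)=0$. If $Z=Z'$, then $B_{\mathfrak p}\cong Q\langle1\rangle\oplus Z\langle-1\rangle$.*

*Proof.* Let $H_i$ be the Hessian of $f_i$ as a function on $\mathfrak g$. Since $f_i$ is $\sigma$-even, $\xi_i=H_i(\omega)\theta$ lies in $B_{\mathfrak p}$.

Write the gradient of $f_i$ on $\mathfrak g$ as $F(y,\dots,y)$, with $F$ symmetric, multilinear and equivariant. Then $\xi_i=(d_i-1)F(\omega,\dots,\omega,\theta)$. The Jacobi identity gives $[\theta,\omega]=0$, so
$$d\xi_i=2(d_i-1)\nabla f_i(\omega).$$
Thus $Z\subset Z'$. Since also $\omega\in Z'$, we get $d_if_i(\omega)=\langle\omega,\nabla f_i(\omega)\rangle=0$.

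The module $Z$ does not depend on the choice of the $f_i$. We choose them in the span of Saito's flat invariants of the simple factors of $\mathfrak g$. This span is canonical [Du, Cor. 2.4], hence $\sigma$-stable.

For flat invariants and orthonormal coordinates on $\mathfrak h$, the forms $\sum_a\partial_af_i\;d(\partial_af_j)$ are closed [Du, (2.8), Cor. 2.3 and the proof of Prop. 1.1]. This says that the Hessians of the $f_i|_{\mathfrak h}$ commute. At a point of $\mathfrak h$, each $H_i$ preserves $\mathfrak h$ and is scalar on each root space. So the $H_i$ commute at points of $\mathfrak h$, and by density of its conjugates they commute everywhere. Hence $H_iH_j$ is symmetric, and
$$\langle\xi_i,\xi_j\rangle=\langle\theta,H_i(\omega)H_j(\omega)\theta\rangle=0.$$

Therefore $D=\sum A\xi_i$ is isotropic, and $\dim D\le\frac12\dim B_{\mathfrak p}=\dim Z'$. If $Z=Z'$, the surjection $d:D\to Z$ is bijective. Then $B_{\mathfrak p}=dB_{\mathfrak k}\oplus D$, with $dB_{\mathfrak k}\cong Q\langle1\rangle$ and $D\cong Z\langle-1\rangle$. ∎

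**In Sections 3–6 we assume that $\Sigma$ is reduced.** Then $|\Sigma_{\mathfrak p}|=2m$.

## 3. An upper bound

**Lemma 5.** *We have $\dim A=2^rc$ and $\dim B_{\mathfrak k}\le2^{r+1}cm/h$.*

*Proof.* Let $\Gamma$ run over the $c$ chambers of $\Sigma$ contained in the dominant chamber of $\mathfrak k$. Let $\rho_\Gamma$ be the half-sum, with multiplicities, of the $\Gamma$-positive $\mathfrak t$-weights of $\mathfrak g$. The $\rho_\Gamma$ are $W$-conjugate, and $\rho_\Gamma$ is interior to $\Gamma$.

Let $V_\Gamma$ be the irreducible $\mathfrak k$-module of highest weight $\lambda_\Gamma=\rho_\Gamma-\rho_{\mathfrak k}$. Parthasarathy's decomposition of the spin module [BW, Ch. II, §6] gives
$$\Lambda\cong(\mathbb S\otimes\mathbb S^*)^{\oplus2^r},\qquad\mathbb S=\bigoplus_\Gamma V_\Gamma.$$
Hence $\dim A=2^rc$.

By the multiplicity formula of [PRV], $\operatorname{Hom}_{\mathfrak k}(V_{\Gamma'},V_\Gamma\otimes\mathfrak k)$ is isomorphic to the space of vectors in $\mathfrak k$ of weight $\rho_{\Gamma'}-\rho_\Gamma$ that are killed by $e_\alpha^{\lambda_\Gamma(\alpha^\vee)+1}$ for all simple roots $\alpha$ of $\mathfrak k$.

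Suppose $\Gamma'\ne\Gamma$ and this space is nonzero. Then $\rho_{\Gamma'}-\rho_\Gamma$ is a root $\alpha\in\Sigma_{\mathfrak k}$. Equality of lengths forces $\rho_{\Gamma'}=s_\alpha\rho_\Gamma$. This is impossible, since both are strictly $\mathfrak k$-dominant.

Suppose $\Gamma'=\Gamma$. A $\Gamma$-simple root $\alpha\notin\Sigma_{\mathfrak p}$ is simple for $\mathfrak k$, and $s_\alpha$ permutes the $\Gamma$-positive weights of $\mathfrak p$. So $\lambda_\Gamma(\alpha^\vee)=0$, and the space lies in $\ker\alpha\subset\mathfrak t$. Its dimension is therefore at most the number of $\Gamma$-simple roots in $\Sigma_{\mathfrak p}$.

A $W$-orbit of roots containing $s$ simple roots has $sh$ elements [Bo, VI.1.11, Prop. 33]. So every root is simple for exactly $|W|/h$ chambers. Sum the bound over all chambers and divide by $|W_K|$. This gives $\dim B_{\mathfrak k}\le2^r\cdot2m\cdot c/h$. ∎

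## 4. Restriction to the Cartan subalgebra

Let $\operatorname{res}$ denote restriction to $y\in\mathfrak t$, $\theta\in\mathfrak a$. It maps $\mathcal P^K$ to $\widetilde A$. Since $\mathfrak k^{\mathfrak t}=\mathfrak t$, it maps $(\mathcal P\otimes\mathfrak k)^K$ to $N$ and respects gradients and pairings. Put $\bar x_j=\operatorname{res}X_j$.

For $\alpha\in\Sigma_{\mathfrak k}$, the weight $2\alpha$ does not occur in $\mathfrak p$. By $\mathfrak{sl}_2$-theory, $s_\alpha$ acts on $\mathfrak a$ as a reflection if $\alpha\in\Sigma_{\mathfrak p}$, and trivially otherwise. Let $\delta_1$ be the product of the positive roots in $\Sigma_{\mathfrak k}\cap\Sigma_{\mathfrak p}$.

**Lemma 6.** *We have $\widetilde A=R\otimes\bigwedge(\bar x_1,\dots,\bar x_r)$. Let $\operatorname{top}:\widetilde A\to R$ be the coefficient of $\bar x_1\cdots\bar x_r$. The $R$-module $N$ is free of rank $2^r\ell$, and its dual lattice for the form $\operatorname{top}\langle\,,\rangle$ is*
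$$N^\vee=(\delta_0^{-1}S\otimes\textstyle\bigwedge\mathfrak a^*\otimes\mathfrak t)^{W_K}.$$

*Proof.* We ignore nonzero scalars. The Jacobian of $(f,g)$ on $\mathfrak h$ is the product of the positive roots of $\mathfrak g$. Along $\mathfrak t$ the Jacobian matrix is block diagonal, and the $f$-block has determinant $\prod_{\alpha\in\Sigma^+}\alpha$. Hence $\bar x_1\cdots\bar x_r=\delta_1\operatorname{vol}_{\mathfrak a}$.

Every element of $\widetilde A$ is therefore uniquely a combination of monomials in the $\bar x_j$, with coefficients $b\in\operatorname{Frac}R$. Multiplying by complementary monomials shows that each $b\delta_1$ is a polynomial transforming by $\det_{\mathfrak a}$. Such a polynomial is divisible by $\delta_1$, so $b\in R$.

The $R$-module $S$ is free, and its dual for the trace form is $(\delta_0\delta_1)^{-1}S$. So for any $W_K$-module $U$, the module $(S\otimes U)^{W_K}$ is free of rank $\dim U$, with dual $((\delta_0\delta_1)^{-1}S\otimes U^*)^{W_K}$. Take $U=\bigwedge\mathfrak a^*\otimes\mathfrak t$, and note that $\operatorname{top}$ is $\delta_1^{-1}$ times the coefficient of $\operatorname{vol}_{\mathfrak a}$. ∎

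The proof of the next lemma is a finite-dimensional version of the harmonic-form argument of Fishel, Grojnowski and Teleman [FGT].

**Lemma 7.** *Let $J\subset\mathcal P$ be the ideal generated by the components of $[y,\theta]$ and $[\theta,\theta]$. The kernel of $\operatorname{res}$ on $\mathcal P^K$ is $J^K$.*

*Proof.* Take orthonormal coordinates $y_a,\theta_i$ from a $\sigma$-stable compact form. Give $\mathcal P$ the positive Hermitian product for which the derivatives $\partial_a,\iota_i$ are adjoint to multiplication by $y_a,\theta_i$. We sum over repeated indices.

Let $M^a$ be the real skew matrix of the $a$-th basis vector of $\mathfrak k$ acting on $\mathfrak p$. Write $c_{abs}$ for the structure constants of $\mathfrak k$, so that $[M^a,M^b]=c_{abs}M^s$. The $s$-th basis vector acts on $\mathcal P$ by $T'_s+T''_s$, where
$$T'_s=c_{abs}y_b\partial_a,\qquad T''_s=M^s_{jk}\theta_j\iota_k.$$
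Put
$$U_i=M^a_{ij}\partial_a\iota_j,\quad V_i=M^a_{ij}y_a\iota_j,\quad Y_a=M^a_{ij}\iota_i\iota_j,\quad\Delta=(M^aM^a)_{jk}\theta_j\iota_k.$$
Moving derivatives to the right gives
$$V_i^*V_i-U_i^*U_i=-\Delta-T'_sT''_s,\qquad T''_sT''_s=\Delta+\tfrac12Y_a^*Y_a.$$
The second equality uses the Jacobi identity $M^a_{jk}M^a_{ln}-M^a_{lk}M^a_{jn}=M^a_{jl}M^a_{kn}$. On invariants $T'_s=-T''_s$, so
$$V_i^*V_i=U_i^*U_i+\tfrac12Y_a^*Y_a\quad\text{on }\mathcal P^K.$$

Clearly $\operatorname{res}J=0$. Suppose $\Phi\in\mathcal P^K$ is orthogonal to $J$ and $\operatorname{res}\Phi=0$. Orthogonality gives $U_i\Phi=Y_a\Phi=0$, and hence $V_i\Phi=0$. So $\Phi(y)$ is killed by contraction with $[y,\mathfrak p]$. For generic $y\in\mathfrak t$ we have $\mathfrak p=\mathfrak a\oplus[y,\mathfrak p]$, so $\Phi(y)=0$. By invariance, $\Phi=0$. ∎

Choose Chevalley generators for $(\mathfrak g,\mathfrak h)$ that $\sigma$ permutes up to sign. The corresponding Chevalley involution $\kappa$ commutes with $\sigma$ and is $-1$ on $\mathfrak h$. The linear isometry $\tau=-\kappa$ preserves $\mathfrak k$ and $\mathfrak p$ and fixes $\mathfrak h$ pointwise. By Chevalley restriction it fixes all $\phi_i$ and $g_j$, and hence all $X_j$.

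Let $\lambda:\widetilde A\to\mathcal P^K$ be the $R$-algebra map with $\lambda(\bar x_j)=X_j$. Put $\pi=\varepsilon\lambda:\widetilde A\to A$.

**Lemma 8.** *The map $\pi$ induces $\widetilde A/I\widetilde A\cong A$. If $\Phi\in\mathcal P^K$ is $\tau$-fixed and has exterior degree at most $2$, then $\varepsilon(\Phi)=\pi(\operatorname{res}\Phi)$.*

*Proof.* Let $\Phi\in\mathcal P^K$ have polynomial degree $j$ and exterior degree $k$. By Lemma 7 and reductivity,
$$\Phi-\lambda\operatorname{res}\Phi=\langle[y,\theta],\Psi_1\rangle+\langle\omega,\Psi_2\rangle,$$
where $\Psi_1,\Psi_2$ are equivariant and $\Psi_2$ has bidegree $(j,k-2)$. Since $[\omega,\theta]=0$,
$$\varepsilon(\Phi)-\pi(\operatorname{res}\Phi)=\varepsilon\langle y,\Psi_2\rangle. \tag{4}$$
Induction on $k$ shows that $\pi$ is onto. It kills $I$ by Lemma 4, and $\dim\widetilde A/I\widetilde A=2^rc=\dim A$. This proves the first claim, and recovers (1).

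If $k\le1$, then $\Psi_2=0$. Suppose $k=2$ and $\tau\Phi=\Phi$. Since $\varepsilon$ commutes with $\kappa$, the involution $\kappa$ acts on the left side of (4) by $(-1)^j$. But $\langle y,\Psi_2\rangle\in R$ has polynomial degree $j+1$, so $\kappa$ acts on the right side by $(-1)^{j+1}$. Both sides therefore vanish. ∎

## 5. The module $N$

We identify $E$ with $\bigwedge(\bar x_1,\dots,\bar x_{r-1})$.

**Lemma 9.** *The restrictions of the elements (2) generate $N$ over $\widetilde A$. The module $N$ is free over $R\otimes E$. The degrees of a homogeneous basis have generating function $\sum u^{2k_i-2}$ if $r=0$, and $(1+u^{2e_1-5})\sum u^{2k_i-2}$ if $r>0$.*

*Proof.* By Solomon's theorem [So], $N_0=(S\otimes\mathfrak t)^{W_K}$ has $R$-basis $\nabla\phi_1,\dots,\nabla\phi_\ell$. This settles $r=0$.

For $r>0$ we go through the outer involutions with $\Sigma$ reduced. Whenever $r\ge2$ we have $e_1<e_2$ and $e_{r-1}<e_r$. So the statement is unchanged if the $\bar x_j$ are replaced by any homogeneous $R$-basis of $(S\otimes\mathfrak a^*)^{W_K}$, ordered by degree.

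**(i) The group case.** Here $\mathfrak a\cong\mathfrak t$, $\bar x_j=d\phi_j$ and $e_1=2$. By [RS, Thm. 1.1], which applies to every irreducible Weyl group, $N$ is free over $R\otimes E$ on the elements $\nabla\phi_j$ and $\nabla\bar x_j$. Their degrees are $2k_j-2$ and $2k_j-3$, as required.

**(ii) The pair $(\mathfrak e_6,\mathfrak f_4)$.** Here $e_1=5$. The normal subgroup $W(D_4)$ acts trivially on $\mathfrak a$, and the quotient $\mathfrak S_3$ acts by its reflection representation. The basic invariants of $W(D_4)$ can be taken to be two $W_K$-invariants $p_2,p_6$ and the two coordinates of an equivariant quartic map $\mathfrak t\to\mathfrak a$. Taking $W(D_4)$-invariants first, we obtain
$$N\cong\widetilde A\,\nabla p_2\oplus\widetilde A\,\nabla p_6\oplus\Big(\mathbb C[p_2,p_6]\otimes(\mathbb C[\mathfrak a]\otimes\textstyle\bigwedge\mathfrak a^*\otimes\mathfrak a)^{\mathfrak S_3}\Big).$$
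Apply (i) to $\mathfrak S_3$. A basis of $N$ over $R\otimes E$ consists of the four $\nabla\phi_i$, of degrees $2,10,14,22$, together with
$$\nabla\bar x_1,\quad\nabla\bar x_2,\quad\bar x_2\nabla p_2,\quad\bar x_2\nabla p_6,$$
of degrees $7,15,19,27$.

In the remaining cases $W_K$ acts by signed permutations of a standard basis $\epsilon_i$ of $\mathfrak t$. Let $t_i$ be the coordinates, and put $z_i=t_i^2$.

**(iii) The pairs $(\mathfrak{so}_{2\ell+2},\mathfrak{so}_{2p+1}\oplus\mathfrak{so}_{2\ell-2p+1})$.** Here $r=1$, $e_1=\ell+1$ and $\bar x_1=t_1\cdots t_\ell\,a$, where $a$ spans $\mathfrak a^*$. The indices split into blocks of sizes $p$ and $\ell-p$. Considering sign changes first and then permutations, we see that $N$ has the $R$-basis
$$w_{O,j}=\sum_{i\in O}t_i^{2j-1}\epsilon_i,\qquad v_{O,j}=\bar x_1\sum_{i\in O}t_i^{2j-3}\epsilon_i,$$
where $O$ is a block and $1\le j\le|O|$. We have $\deg v_{O,j}-\deg w_{O,j}=2e_1-5$. Generation follows from
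$$(\operatorname{Hess}\bar x_1)w_{O,j}=\Big(\sum_{i\in O}z_i^{j-1}\Big)\nabla\bar x_1-v_{O,j}.$$

**(iv) The pairs $(\mathfrak{sl}_{2\ell},\mathfrak{sp}_{2\ell})$, $(\mathfrak{sl}_{2\ell},\mathfrak{so}_{2\ell})$ and $(\mathfrak e_6,\mathfrak{sp}_8)$.** Here $W_K$ has type $C_\ell$ or $D_\ell$, and its sign changes act trivially on $\mathfrak a$. Let $\mathfrak S_{\ell-1}$ permute $2,\dots,\ell$, and put $R_1=\mathbb C[z]^{\mathfrak S_{\ell-1}}$.

An element of $N$ is determined by its $\epsilon_1$-coordinate. This identifies $N_0$ with $t_1R_1$ in type $C$, and with $t_1R_1\oplus t_2\cdots t_\ell R_1$ in type $D$. It also gives
$$N=N_0\otimes_{R_1}(\mathbb C[z]\otimes\textstyle\bigwedge\mathfrak a^*)^{\mathfrak S_{\ell-1}}. \tag{5}$$

For $\mathfrak g=\mathfrak{sl}_{2\ell}$, the space $\mathfrak a^*$ is spanned by permuted elements $a_1,\dots,a_\ell$ with sum zero. Put $\eta_j=\sum_{i\ge2}z_i^ja_i$. By Solomon's theorem the second factor in (5) is $R_1\otimes\bigwedge(\eta_0,\dots,\eta_{\ell-2})$. Since $\bar x_j=\sum_iz_i^ja_i=\eta_j-z_1^j\eta_0$, we get
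$$N=N_0\otimes\textstyle\bigwedge(\eta_0)\otimes E.$$
Here $\deg\eta_0=1=2e_1-5$. The operator $\operatorname{Hess}\bar x_1$ multiplies the first coordinate by $2a_1=-2\eta_0$, which proves generation.

For $\mathfrak g=\mathfrak e_6$, the space $\mathfrak a^*$ is the two-dimensional irreducible representation of $\mathfrak S_4$. It is spanned by $a_2,a_3,a_4$ with sum zero, where $a_i$ corresponds to the partition $\{1,i\}\cup\{j,k\}$. Define $\eta_j$ as before, so that now $\eta_0=0$. The second factor in (5) is $R_1\otimes\bigwedge(\eta_1,\eta_2)$, and
$$\bar x_1=\sum_{i\ge2}(z_1z_i+z_jz_k)a_i=\eta_2+(z_1-z_2-z_3-z_4)\eta_1.$$
Hence $N=N_0\otimes\bigwedge(\eta_1)\otimes E$, with $\deg\eta_1=5=2e_1-5$.

It remains to prove generation in this case. The elements $w_j=\sum_it_i^{2j-1}\epsilon_i$, for $1\le j\le4$, form an $R$-basis of $N_0$. Since $\partial\bar x_1/\partial t_1=2t_1\eta_1$, the first coordinate of $(\operatorname{Hess}\bar x_1)w_j$ is
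$$2t_1(z_1^{j-1}\eta_1+2\eta_j).$$
Modulo the augmentation ideal $R_+$ we have $\prod_{i\ge2}(T-z_i)=T^3+z_1T^2+z_1^2T+z_1^3$. Therefore, modulo $(R_+,\bar x_1)$,
$$\eta_2\equiv-2z_1\eta_1,\qquad\eta_3\equiv z_1^2\eta_1,\qquad\eta_4\equiv0.$$
The four first coordinates become $t_1z_1^{j-1}\eta_1$ times $6,-6,6,2$ respectively. Nakayama's lemma completes the proof. ∎

## 6. Proof of Theorem 2

**Step 1: a matrix factorization.** Let $L^\vee$ be the dual lattice of $L$ for $\operatorname{top}\langle\,,\rangle$. Then
$$L\subset N\subset N^\vee\subset L^\vee$$
are free $R$-modules of the same rank. We have $L^\vee=\bigoplus\widetilde Av_j$, where the rational vector fields $v_j$ satisfy $\langle\nabla f_i,v_j\rangle=\delta_{ij}$. Also
$$\nabla f_i=\sum_j\gamma_{ij}v_j,\qquad\gamma_{ij}=\langle\nabla f_i,\nabla f_j\rangle\in S^W.$$

Each $\gamma_{ij}$ has polynomial degree strictly between $0$ and $2h$. So $\gamma\equiv f_\ell\gamma^0$ modulo $I'$, for a constant matrix $\gamma^0$. A Coxeter element of $W$ has a regular eigenvector with eigenvalue $e^{2\pi\sqrt{-1}/h}$ [Bo, V.6.2]. At this vector $I'$ vanishes, because $d_i<h$ for $i<\ell$, while the discriminant $\det\gamma$ does not. Hence $\gamma^0$ is invertible.

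For each of the four modules, write a bar for its reduction modulo $I'$. The reductions are free $\mathbb C[f_\ell]$-modules of equal finite rank, and the composite $\bar L\to\bar L^\vee$ is $f_\ell$ times an isomorphism. So all three maps remain injective, and
$$f_\ell\bar N^\vee\ \subset\ f_\ell\bar L^\vee=\bar L\ \subset\ \bar N\ \subset\ \bar N^\vee\ \subset\ \bar L^\vee. \tag{6}$$

**Step 2: lengths.** By (6),
$$P_{\bar N/\bar L}=\prod_{i<\ell}(1-u^{2d_i})\,(P_N-P_L). \tag{7}$$
Molien's formula gives
$$P_N-P_L=\frac1{|W_K|}\sum_{w\in W_K}\Big(\operatorname{tr}_{\mathfrak t}w-\sum_iu^{2d_i-2}\Big)\frac{\det_{\mathfrak a}(1+uw)}{\det_{\mathfrak t}(1-u^2w)}.$$
Multiply each summand by $(1-u^2)^{\ell-1}$ and let $u\to1$. The identity contributes $2^r\sum(d_i-1)=2^r|\Sigma^+|$. A reflection $s_\alpha$ contributes $-2^r$ if $\alpha\notin\Sigma_{\mathfrak p}$, and $0$ otherwise. All other elements contribute $0$. Since $\prod_{i<\ell}d_i=|W|/h$, we obtain
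$$\dim\bar N/\bar L=2^rcm/h.$$

The inclusions $\bar L\subset\bar N$ and $\bar N^\vee\subset\bar L^\vee$ are given by transposed matrices over $R/I'R$. These have the same determinant. Taking norms, they have the same determinant over $\mathbb C[f_\ell]$, so their cokernels have equal dimension. As $\bar L/f_\ell\bar N^\vee\cong\bar L^\vee/\bar N^\vee$, it follows that
$$\dim\bar L/f_\ell\bar N^\vee=2^rcm/h,\qquad\dim\bar N/f_\ell\bar N^\vee=2^{r+1}cm/h. \tag{8}$$

**Step 3: the radical.** Let $\mathcal R$ be the radical of the $A$-valued form $\pi\langle\,,\rangle$ on $N$. An element $v$ lies in $\mathcal R$ exactly when $\langle v,N\rangle\subset I\widetilde A$. Since $\widetilde A$ is an exterior algebra over $R$, this is equivalent to $\operatorname{top}\langle v,N\rangle\subset IR$, that is, to $v\in IN^\vee$. Lemma 6 and (6) now give
$$N/\mathcal R\cong\big(S/(IS:\delta_0)\otimes\textstyle\bigwedge\mathfrak a^*\otimes\mathfrak t\big)^{W_K}\cong\bar N/f_\ell\bar N^\vee. \tag{9}$$

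**Step 4: comparison with $B_{\mathfrak k}$.** Let $\Phi_s$ run over the elements (2). They are $\tau$-equivariant and have exterior degree at most one. By Lemma 8,
$$\langle\varepsilon\Phi_s,\varepsilon\Phi_{s'}\rangle=\pi\langle\operatorname{res}\Phi_s,\operatorname{res}\Phi_{s'}\rangle.$$
The $\operatorname{res}\Phi_s$ generate $N$ by Lemma 9. So every $A$-linear relation among the $\varepsilon\Phi_s$ also holds among the $\operatorname{res}\Phi_s$ modulo $\mathcal R$. We obtain a graded surjection
$$B_{\mathfrak k}\supset\sum_sA\,\varepsilon\Phi_s\longrightarrow N/\mathcal R.$$
By (8), (9) and Lemma 5, $\dim N/\mathcal R\ge\dim B_{\mathfrak k}$. So the inclusion is an equality, and the surjection is an isomorphism.

Since $\nabla f_i=\sum_j(\partial f_i/\partial\phi_j)\nabla\phi_j$, this isomorphism sends $Z$ to the image of $L$. Thus
$$B_{\mathfrak k}\cong\bar N/f_\ell\bar N^\vee,\qquad Z\cong\bar L/f_\ell\bar N^\vee,\qquad Q\cong\bar N/\bar L. \tag{10}$$
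This proves Theorem 2. ∎

## 7. Proofs of Theorem 1 and Corollary 3

### The reduced case of Theorem 1

By (8) and (10), $\dim Z=\frac12\dim B_{\mathfrak k}$. So $Z=Z'$ by (3). Part (c) now follows from (3), Lemma 4 and Step 4. The dimensions in (a) follow from (3) and (8).

The modules $L$ and $N$ are free over $R\otimes E$, by Lemmas 6 and 9. So is $N^\vee\cong\operatorname{Hom}_R(N,R)$, because $E$ is a Frobenius algebra. Hence (10) gives free $\widehat A$-resolutions of length one for $B_{\mathfrak k}$, $Z$ and $Q$, and by (c) also for $B_{\mathfrak p}$. These modules are nonzero and finite-dimensional, so they are not projective over $\widehat A$.

Free $E$-modules are injective, so these resolutions split over $E$. Since $E$ is local, $B_{\mathfrak k}$ and $B_{\mathfrak p}$ are free over $E$. This proves (a), the first assertion of (b), and freeness over $C\otimes E$ when $c=1$.

For the converse, note that $f_\ell Q=0$, so $Q=N/(L+IN)$. The part of exterior degree zero in this quotient is $\Omega_C$, via $\nabla\phi_i\mapsto d\phi_i$. So $\Omega_C$ is a direct summand of $B_{\mathfrak p}$ as a $C$-module. If $B$ is free over $C\otimes E$, then $\Omega_C$ is free over the local ring $C$. If moreover $C\ne\mathbb C$, some derivation of $C$ sends a homogeneous minimal generator $\phi$ to $1$. This is impossible in characteristic zero, because $\phi$ is nilpotent. Hence $c=1$, and (b) is proved.

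For (d), Lemma 9 gives
$$\frac{P_N}{P_{\widetilde A}}=\frac{1+u^{2e_1-5}}{1+u^{2e_r-1}}\sum_iu^{2k_i-2},$$
with the fraction on the right omitted if $r=0$. We also have $P_L=P_{\widetilde A}\sum_iu^{2d_i-2}$ and $P_A=P_{\widetilde A}\prod_i(1-u^{2d_i})$. So (7) reads $P_Q=P_Aq$. By Poincaré duality,
$$P_Z(u)=u^{\dim\mathfrak p}P_Q(u^{-1})=P_A(u)\,q(u^{-1}).$$
Now (d) follows from (c).

### The pairs $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$

Here $c=1$, $\ell=r=n$, $h=2n$, $m=n^2$, $d_i=k_i=2i$ and $e_i=2i+1$. We use the last corollary of [D1, §2], restricted to traceless matrices. It says that $B_{\mathfrak k}$ is free over $E$ on the matrix powers $\theta^{4i-2}$ and $\theta^{4i-1}$, for $1\le i\le n$.

Take traces of powers as basic invariants. Then these basis elements are nonzero multiples of $\nabla f_i(\omega)$ and $\varepsilon(\nabla X_i)$. So $\dim Z\ge\frac12\dim B_{\mathfrak k}$, which forces $Z=Z'$. Thus $Z$ is $E$-free on the $\theta^{4i-2}$, and $Q$ is $E$-free on the $\theta^{4i-1}$.

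Since $\widehat A=\mathbb C[f_\ell]\otimes E$, parts (a)–(c) follow from (3) and Lemma 4. Finally, $q$ simplifies to $\sum_iu^{4i-1}/(1+u^{4n+1})$, which equals $P_Q/P_A$. Part (d) follows as before. ∎

### Proof of Corollary 3

When $r=0$ we have $A=C$ and, as shown above, $Q\cong\Omega_A$. Hence $Z\cong\operatorname{Hom}_A(\Omega_A,A)=\operatorname{Der}A$. Now apply Theorem 1(c). ∎
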